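\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{A classification of the simple Lie algebras generated by extremal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra over a field $\F$. A nonzero element $x$ of $\g$ is \emph{extremal} if
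$$[x,[x,\g]]\subseteq \F x.$$
In characteristic $2$ one also requires the Premet identities, see Section~\ref{sec:ext}. The space $\F x$ is an \emph{extremal point}. An \emph{extremal line} is a $2$-dimensional abelian subalgebra all of whose nonzero elements are extremal.

Long root elements of Chevalley algebras are extremal. Since the work of Cohen, Steinbach, Ushirobira and Wales \cite{CSUW}, a series of papers has aimed at the converse problem of identifying the simple Lie algebras generated by extremal elements. In finite dimension, and in the presence of extremal lines, Cohen and Ivanyos \cite{CI06,CI07} attach a spherical building to such an algebra. This building determines the algebra if its rank is at least $3$ \cite{CRS,CF1}. At the other extreme, Cuypers and Fleischmann \cite{CF} prove that $\g$ is a finitary symplectic Lie algebra $\mathfrak{fsp}(V,f)$ if $\chara\F\neq2$ and
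\begin{enumerate}[\rm (a)]
\item any two extremal elements commute or generate an $\mathfrak{sl}_2(\F)$;
\item for all extremal $x,y,z$ with $[x,y]\neq0$, some extremal element of the subalgebra $\langle x,y\rangle$ commutes with $z$.
\end{enumerate}
Cuypers and Meulewaeter \cite{CM} extend the geometric theory to infinite dimension and to algebras without lines, and Cuypers and Oostendorp \cite{CO} characterize the special linear and unitary algebras geometrically. In arbitrary characteristic, De Medts and Meulewaeter \cite{DM} obtain parametrizations by cubic norm structures and quadrangular algebras, under assumptions on the extremal geometry and on $|\F|$.

In this paper we remove both (a) and (b), as well as the restriction on the characteristic, from the theorem of \cite{CF}. Two families of examples then occur.

For the first, let $D$ be an associative composition algebra over $\F$, that is, $\F$ itself (if $\chara\F\ne2$), a quadratic \'etale algebra or a quaternion algebra. Let $(V,h)$ be a nondegenerate, trace-valued skew-hermitian space over $D$. The maps
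$$\tau_v\colon w\mapsto v\,h(v,w),\qquad\text{where } h(v,v)=0,$$
span a Lie algebra $\s(V,h)$. For $D=\F$, $\F\times\F$ and $\Mat_2(\F)$ one obtains finitary symplectic, special linear and orthogonal algebras. See Section~\ref{sec:herm}.

For the second, let $G$ be an adjoint absolutely simple algebraic group over $\F$, and let $\K$ be a separable closure of $\F$. The $G$-module $\Lie(G)$ has a unique minimal nonzero submodule $\m(G)$, whose highest weight $\theta$ is a root. A parabolic subgroup is \emph{of type $\theta$} if it is conjugate over $\K$ to the stabilizer of the highest weight line. See Section~\ref{sec:fin}.

\begin{thm}\label{main}
Let $\F$ be any field. A Lie algebra $\g$ over $\F$ is simple and generated by extremal elements if and only if it is isomorphic to one of the following:
\begin{enumerate}[\rm (I)]
\item $\s(V,h)$, where $(V,h)$ is an infinite dimensional space as above that contains a hyperbolic pair;
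\item $\m(G)$, where $G$ has a parabolic $\F$-subgroup of type $\theta$, and $G$ is not of type $B_n$ $(n\geq1)$ if $\chara\F=2$.
\end{enumerate}
In case {\rm (I)} the extremal elements are the nonzero scalar multiples of the maps $\tau_v$. The triple $(D,V,h)$ is unique up to isomorphism and multiplication of $h$ by an element of $\F^*$.

In case {\rm (II)} there is, up to isomorphism, exactly one choice of $G$ such that $G(\K)$ is transitive on the extremal points of $\g\otimes\K$. If this group is of classical type other than $D_4$, then $\g$ is isomorphic to a finite dimensional algebra $\s(V,h)$ modulo its center.
\end{thm}

In particular, every such algebra of dimension greater than $248$ is some $\s(V,h)$ modulo its center. The condition on parabolic subgroups in (II) says that the simple roots not orthogonal to $\theta$ are circled in the Tits index of $G$, so it can be read off from the tables in \cite{Ti}.

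From the list we recover the theorem of \cite{CF}, now for all fields and without condition (a).

\begin{cor}\label{corsymp}
For a simple Lie algebra $\g$ generated by extremal elements the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\chara\F\neq2$ and $\g\cong\mathfrak{fsp}(V,f)$ for a nondegenerate symplectic space $(V,f)$;
\item $\g$ satisfies condition {\rm (b)};
\item $\g\otimes\F'$ has no extremal lines, for every separable extension $\F'/\F$ of degree at most $2$.
\end{enumerate}
\end{cor}

Simplicity can be dropped if one factors out the radical of the extremal form $g$, which is defined in Section~\ref{sec:ext}.

\begin{cor}\label{corrad}
If $\g$ is generated by extremal elements, then $\g/\rad(g)$ is a direct sum of algebras from Theorem~\ref{main} and an abelian ideal. The latter is zero if $\chara\F\neq2$.
\end{cor}

In large characteristic the list is the expected one. For $\chara\F=0$ or $>7$ it is accessible through Zelmanov's classification of simple Lie algebras with a finite grading \cite{Ze}, see also \cite{FL}. In finite dimension and characteristic $>3$, the classification of modular Lie algebras shows that $\g$ is of classical type, see \cite{CIR}. What Theorem~\ref{main} adds is the absence of any condition on the field, the dimension or the geometry. Its proof uses neither of these classifications, nor that of buildings.

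Sections \ref{sec:ext} and \ref{sec:herm} deal with extremal elements in general and with the algebras $\s(V,h)$. The proof then has three steps. In Section~\ref{sec:fin} we identify a finite dimensional $\g$ by means of the algebraic group generated by the exponentials of its extremal elements. In Section~\ref{sec:class} we describe the classical types by skew-hermitian forms. In Section~\ref{sec:inf} we use finite dimensional sections of an infinite dimensional $\g$ to construct such a form over a large extension field, and we descend to $\F$ by computing modulo operators of finite rank. Section~\ref{sec:final} collects the results.

\section{Extremal elements}\label{sec:ext}

Following \cite{CI06}, we call $0\neq x\in\g$ \emph{extremal} if there is a linear form $g_x$ on $\g$ such that for all $y,z\in\g$
\begin{align}
[x,[x,y]]&=2g_x(y)x,\label{e1}\\
[[x,y],[x,z]]&=g_x([y,z])x+g_x(z)[x,y]-g_x(y)[x,z],\label{e2}\\
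[x,[y,[x,z]]]&=g_x([y,z])x-g_x(z)[x,y]-g_x(y)[x,z].\label{e3}
\end{align}
Given \eqref{e1}, the \emph{Premet identities} \eqref{e2} and \eqref{e3} are equivalent, and they are automatic if $\chara\F\neq2$. The identities imply that
$$\exp(x,\lambda)\colon y\mapsto y+\lambda[x,y]+\lambda^2g_x(y)x$$
is an automorphism. Conversely, if maps of this shape form a one-parameter group of automorphisms for indeterminate $\lambda$, then comparing coefficients gives \eqref{e1} and \eqref{e2}. If $g_x=0$ is a possible choice, then $x$ is a \emph{sandwich} and we make this choice. Otherwise $x$ is \emph{pure}. Simple Lie algebras are understood to be nonabelian.

\begin{prop}[{\cite[Lemma 16, Proposition 20]{CI06}}]\label{form}
For pure $x$ the form $g_x$ is unique. If $\g$ is generated by its set $E$ of extremal elements, then $E$ spans $\g$, and there is a unique bilinear form $g$ with $g(x,\cdot)=g_x$ for all $x\in E$. This \emph{extremal form} is symmetric and associative.
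\end{prop}

\begin{prop}[\cite{ZK}]\label{ZK}
In any characteristic, a Lie algebra generated by finitely many sandwiches is nilpotent.
\end{prop}

As in \cite{CSUW}, it follows that a Lie algebra generated by finitely many extremal elements has finite dimension. Indeed, by \eqref{e1} and \eqref{e3} the generators become sandwiches in the graded algebra associated with the filtration by word length.

Let $\kappa$ be a symmetric associative form on $\g$. We call $x\ne0$ \emph{$\kappa$-extremal} if $\kappa(x,x)=0$ and \eqref{e1}--\eqref{e3} hold with $\kappa(x,\cdot)$ in place of $g_x$. The corresponding automorphisms $\exp(x,\lambda)$ then preserve $\kappa$. In Proposition~\ref{form} all elements of $E$ are $g$-extremal, as one sees by putting $y=x$ in \eqref{e3}. By \eqref{e2}, a $\kappa$-extremal element $x$ satisfies
\begin{equation}\label{central}
[x,y]=0\text{ and }\kappa(x,y)\neq0\quad\Longrightarrow\quad x\text{ is central.}
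\end{equation}

Two $\kappa$-extremal elements $x,y$ are \emph{adjacent} if $\kappa(x,y)\neq0$. Connectedness refers to this graph. If $S$ is a set of $\kappa$-extremal elements, then its images under the group generated by the $\exp(x,\lambda)$, $x\in S$, together span the subalgebra generated by $S$. Their union is connected if $S$ is, because $\exp(x,\lambda)S$ meets $S$ in $x$.

\begin{lem}\label{crit}
If $\kappa$ is nondegenerate and $\g$ is spanned by a connected set $S$ of $\kappa$-extremal elements, then $\g$ is simple or abelian.
\end{lem}

\begin{proof}
Suppose $\g$ is not abelian. By \eqref{central} and connectedness, no element of $S$ is central and adjacent elements do not commute. So for $x\in S$ there are $y,z$ with $\kappa(x,[y,z])\neq0$, and \eqref{e2} gives $x\in[\g,\g]$. Hence $\g=[\g,\g]$.

Let $I\neq0$ be an ideal, and let $x\in S$ and $y\in I$ satisfy $\kappa(x,y)\neq0$. We claim that $[x,\g]\subseteq I$. We may assume $x\notin I$, so that $\chara\F=2$ by \eqref{e1}. For $z\in S$, \eqref{e2} gives $[z,x]\equiv\lambda x$ modulo $I$ for some $\lambda\in\F$. Then $\lambda^2x\equiv[z,[z,x]]=0$, so $\lambda=0$, as claimed.

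If $x'\in S$ is adjacent to $x$, then $\kappa(x',[x,\g])=\kappa([x',x],\g)\neq0$, so also $\kappa(x',I)\neq0$. By connectedness $I$ contains $[S,\g]$, and thus $I=\g$.
\end{proof}

\begin{lem}\label{comp}
If $\kappa$ is nondegenerate and the $\kappa$-extremal elements span $\g$, then the spans $\g_C$ of their connected components $C$ are ideals, and $\g$ is their direct sum.
\end{lem}

\begin{proof}
The spaces $\g_C$ are mutually orthogonal, so their sum is direct and $\kappa$ is nondegenerate on each. If $x,y\in C$, then $\exp(y,1)$ fixes $y$ and hence stabilizes $C$. So $[y,x]\in\g_C$. If $x\in C$ and $y\notin C$ is $\kappa$-extremal, then $\kappa([y,x],\g_C)=\kappa(y,[x,\g_C])=0$. Thus $\exp(y,1)x=x+[y,x]$ is adjacent to the neighbors of $x$, and lies in $C$. Therefore $[y,x]\in\g_C\cap\g_C^\perp=0$.
\end{proof}

\begin{prop}\label{basic}
Let $\g$ be simple and generated by extremal elements.
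\begin{enumerate}[\rm (a)]
\item The form $g$ is nondegenerate, all extremal elements are pure, and $E$ is connected. The group generated by the $\exp(x,\lambda)$ is transitive on the extremal points.
\item For every field extension $\F'/\F$ the algebra $\g\otimes\F'$ is simple, and its extremal form extends $g$.
\end{enumerate}
\end{prop}

\begin{proof}
The radical of $g$ is an ideal. If $g=0$, then $\g$ is locally nilpotent by Proposition~\ref{ZK}. Take $[a,b]\neq0$. By simplicity $a$ lies in the ideal generated by $[a,b]$, and this already holds in a finitely generated, hence nilpotent, subalgebra containing $a$ and $b$. Then $a$ lies in every term of the lower central series of that subalgebra, which is absurd.

So $g$ is nondegenerate, and there are no sandwiches. By Lemma~\ref{comp}, $E$ is connected. Transitivity follows since $\exp(x,1)y=\exp(y,-1)x$ whenever $g(x,y)=1$. For (b), apply Lemma~\ref{crit} to $E\subseteq\g\otimes\F'$, and use the uniqueness of $g_x$.
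\end{proof}

For the rest of this section $\g$ is simple and generated by extremal elements. Fix $x,y\in E$ with $g(x,y)=1$. By \cite[Proposition 22]{CI06} there is a $\mathbb Z$-grading
$$\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad \g_2=\F x,\quad\g_{-2}=\F y,$$
such that $\ad[y,x]$ acts on $\g_i$ as the scalar $i$. Put $M=\g_1$. By the Jacobi identity, $a\mapsto[a,y]$ is a bijection $M\to\g_{-1}$ with inverse $\ad x$. As $\ad x$ is injective in negative degrees, we have in every characteristic
\begin{equation}\label{M}
M=\{a\in\g\mid [x,a]=0,\ [[y,x],a]=a\}.
\end{equation}
We define an alternating form $\omega$ and a trilinear product on $M$ by
$$[a,b]=\omega(a,b)x,\qquad \{a,b,c\}=[[a,[b,y]],c],$$
and call the resulting structure the \emph{triple system} of $(\g,x,y)$. The next lemma is of a familiar kind.

\begin{lem}\label{triple}
The form $\omega$ is nondegenerate. If $M$ has finite dimension, then so has $\g$. The triple system determines $\g$ up to isomorphism.
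\end{lem}

\begin{proof}
For an indeterminate $s$, multiplication by $s^i$ in degree $i$ is an automorphism of $\g\otimes\F(s)$, so it preserves $g$. Hence $g(\g_i,\g_j)=0$ unless $i+j=0$, and $\omega(a,b)=g(a,[b,y])$ is nondegenerate. The second claim holds because $\sum_{i\neq0}(\g_i+[\g_i,\g_{-i}])$ is an ideal, and therefore equals $\g$.

Let $\varphi\colon M\to M'$ be an isomorphism onto the triple system of $(\g',x',y')$. In $\g\oplus\g'$ put $X=(x,x')$ and $Y=(y,y')$. Let $P_1$ be the graph of $\varphi$, and put $P_2=\F X$, $P_{-1}=[P_1,Y]$ and $P_{-2}=\F Y$. Let $P_0$ consist of the elements of $\g_0\oplus\g'_0$ normalizing these four spaces. Then $[X,Y]\in P_0$, $[X,P_{-1}]=P_1$ and $[P_1,P_1]\subseteq P_2$.

For $a,b\in P_1$ the element $T=[a,[b,Y]]$ normalizes $P_1$. Moreover $[T,X]=-\omega(a,b)X$, and associativity of the extremal forms gives $[T,Y]=\omega(a,b)Y$. Hence $T\in P_0$, and $[[a,Y],[b,Y]]=[T,Y]\in P_{-2}$.

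So $P=\sum P_i$ is a subalgebra. By the first paragraph it projects onto $\g$ and onto $\g'$. The intersection $P\cap\g$ is an ideal of $\g$ contained in $\g_0$, so it is zero. Likewise $P\cap\g'=0$. Thus $P$ is the graph of an isomorphism.
\end{proof}

\section{The Lie algebra of a skew-hermitian space}\label{sec:herm}

Let $D$ be an associative composition algebra over $\F$, with standard involution $d\mapsto\bar d$, trace $t(d)=d+\bar d$ and norm $n(d)=d\bar d$. The form $t(dd')$ is nondegenerate, and $0$ and $D$ are the only ideals stable under the involution.

By a \emph{skew-hermitian space} we mean a right $D$-module $V$ with a nondegenerate biadditive map $h\colon V\times V\to D$ such that
$$h(ud,vd')=\bar d\,h(u,v)d',\qquad h(v,u)=-\overline{h(u,v)},$$
and such that $h(v,v)\in\F$ for all $v$ if $\chara\F=2$. The last condition says that $h$ is trace-valued: each $h(v,v)$ has the form $\alpha-\bar\alpha$. The $\F$-bilinear form $t\circ h$ is alternating and nondegenerate. Dimensions and ranks are taken over $\F$.

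Put $\tau_v(w)=vh(v,w)$ and $\tau_{u,v}(w)=uh(v,w)+vh(u,w)$. These maps are $D$-linear, skew-adjoint and of finite rank. For $d\in D$ and any skew-adjoint $D$-linear map $S$ we have
\begin{equation}\label{rules}
\begin{gathered}
\tau_{vd}=n(d)\tau_v,\qquad\tau_{ud,v}=\tau_{u,v\bar d},\qquad\tau_{v,vd}=t(d)\tau_v,\\
[S,\tau_v]=\tau_{Sv,v},\qquad[S,\tau_{u,v}]=\tau_{Su,v}+\tau_{u,Sv}.
\end{gathered}
\end{equation}
A vector $v$ is \emph{isotropic} if $h(v,v)=0$. Let $\s=\s(V,h)$ be the $\F$-span of the $\tau_v$ with $v$ isotropic. If $u,v$ are isotropic and $d=h(u,v)$, then $ud+v$ is isotropic and
$$[\tau_u,\tau_v]=\tau_{ud+v}-\tau_{ud}-\tau_v.$$
So $\s$ is a Lie algebra.

For isotropic $v$ and $S\in\s$ put $\gamma_v(S)=-h(v,Sv)$. Then
\begin{equation}\label{gamma}
\gamma_v(\tau_u)=n(h(u,v)),
\end{equation}
so $\gamma_v$ takes values in $\F$. We have $\tau_v^2=0$ and $\tau_vS\tau_v=-\gamma_v(S)\tau_v$. Conjugation by $1+\lambda\tau_v$ now shows that $\tau_v$, if nonzero, is extremal with associated form $\gamma_v$.

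\begin{exam}\label{split}
(i) If $D=\F$, then $h$ is a symplectic form, and $\s$ is the simple algebra $\mathfrak{fsp}(V,h)$, see \cite[Section 3]{CF}.

(ii) Let $D=\F\times\F$ and $V=W\times W'$, where $W'\subseteq W^*$ separates the points of the vector space $W$. Put $h((w,\phi),(w',\phi'))=(\phi(w'),-\phi'(w))$. Then $(w,\phi)$ is isotropic when $\phi(w)=0$, and $\tau_{(w,\phi)}$ acts on $W$ as $w\otimes\phi$.

(iii) Let $D=\Mat_2(\F)$, and let $f$ be a nondegenerate symmetric bilinear form on $W$, alternating if $\chara\F=2$. On the module $V$ of rows $v=(w_1,w_2)$ with $w_i\in W$ put
$$h(v,v')=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\big(f(w_i,w'_j)\big)_{i,j}.$$
Then $v$ is isotropic when $f$ vanishes on $\F w_1+\F w_2$, and $\tau_v$ acts on both entries as $w_1\wedge w_2=w_1f(w_2,\cdot)-w_2f(w_1,\cdot)$. By Morita equivalence all skew-hermitian spaces over $\Mat_2(\F)$ arise in this way.
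\end{exam}

Now assume that $V$ contains a \emph{hyperbolic pair}, that is, isotropic vectors $p,q$ with $h(p,q)=1$. Then $V=pD\oplus U\oplus qD$, where $U=\{p,q\}^\perp$. We give these summands the degrees $1,0,-1$.

\begin{lem}\label{model}
The algebra $\s$ is graded, with
$$\s_2=\F\tau_p,\quad \s_1=\tau_{p,U},\quad \s_{-1}=\tau_{q,U},\quad \s_{-2}=\F\tau_q.$$
For $x=\tau_p$ and $y=\tau_q$, the space $\s_1$ is given by \eqref{M}. Under the bijection $u\mapsto\tau_{p,u}$ from $U$ to $\s_1$ we have
\begin{equation}\label{product}
\omega(u,v)=t(h(u,v)),\qquad\{u,v,w\}=uh(v,w)+vh(u,w)+wh(v,u).
\end{equation}
\end{lem}

\begin{proof}
For $u\in U$ choose $\alpha$ with $\alpha-\bar\alpha=h(u,u)$. Then $v=p\alpha+q+u$ is isotropic, and $[\tau_p,\tau_v]=t(\alpha)\tau_p+[\tau_p,\tau_q]+\tau_{p,u}$. So $\tau_{p,u}\in\s$, and also $\tau_{q,u}=[\tau_{p,u},\tau_q]\in\s$. By \eqref{rules}, the components of nonzero degree of any $\tau_v$ lie in the four spaces listed. Hence $\s$ is graded as stated.

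The map $[\tau_q,\tau_p]$ acts on each summand of $V$ as its degree, and $\ad\tau_p$ is injective on $\s_{-1}$ and $\s_{-2}$. This gives \eqref{M}.

Finally, let $d=h(u,v)$. By \eqref{rules}, $[\tau_{p,u},\tau_{p,v}]=t(d)\tau_p$, and $T=[\tau_{p,u},\tau_{q,v}]$ equals $\tau_{u,v}+\tau_{q,pd}$. As $Tp=-pd$, we get $[T,\tau_{p,w}]=\tau_{p,\,Tw-w\bar d}$, which is \eqref{product}.
\end{proof}

\begin{lem}\label{rank}
Let $V$ be any infinite dimensional skew-hermitian space. If $0\ne d\in D$ and $0\neq v\in V$, then the maps $u\mapsto ud$ and $u\mapsto\tau_{v,u}$ have infinite rank.
\end{lem}

\begin{proof}
The elements of $D$ acting with finite rank form a proper ideal. It is stable under the involution, because $d$ and $\bar d$ are adjoint with respect to $t\circ h$. So it is zero. For the second map choose $w$ with $h(v,w)\neq0$, and note that $\tau_{v,u}(w)\equiv uh(v,w)$ modulo $vD$.
\end{proof}

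\begin{prop}\label{ssimple}
Let $V$ be infinite dimensional and contain a hyperbolic pair. Then $\s$ is simple, and its extremal elements are the nonzero multiples of the $\tau_v$ with $v$ isotropic. The algebra $\s$ determines $(D,V,h)$ up to isomorphism and scaling of $h$.
\end{prop}

\begin{proof}
We first show that for $0\neq S\in\s_i$ with $i\leq1$ there is $u\in U$ such that
$$[S,\tau_{p,u}]=\tau_{Sp,u}+\tau_{p,Su}\neq0.$$
For $i=1$ this is the nondegeneracy of $\omega$. If $Sp\neq0$, then Lemma~\ref{rank} provides a suitable $u\in U\cap\ker S$. If $i\le0$ and $Sp=0$, then $i=0$, and $Sq=0$ by skew-adjointness. In this case take $u$ with $Su\neq0$.

So the lowest degree occurring in a nonzero element of an ideal can be raised until it is $2$. Every nonzero ideal therefore contains $\tau_p$, for every hyperbolic pair $p,q$.

Let $v$ be isotropic with $\tau_v\neq0$. The right ideal $h(v,V)$ equals $\varepsilon D$ for an idempotent $\varepsilon$. If $\varepsilon\neq1$, then $\bar\varepsilon\varepsilon=0$, so $h(v\varepsilon,V)=0$. Then $v\varepsilon=0$ and $\tau_v=0$, a contradiction. Hence $h(v,w)=1$ for some $w$, and $v,\,w+v\alpha$ is a hyperbolic pair when $\alpha-\bar\alpha=h(w,w)$. This proves that $\s$ is simple.

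Next let $\Phi$ be a noncommutative polynomial and $S_1,\dots,S_k\in\s$. We claim that $R=\Phi(S_1,\dots,S_k)$ is zero if $\Phi(\ad S_1,\dots,\ad S_k)$ has finite rank on $\s$. Indeed, the latter map sends $\tau_{p,u}$ to $\tau_{Rp,u}$ for all $u\in U$ killed by the $S_j$. So $Rp=0$ by Lemma~\ref{rank}. This applies to every vector in a hyperbolic pair, in particular to $p$, $q$ and the isotropic vectors $p\alpha+q+u$. These generate $V$, and the claim follows.

Let $z\in\s$ be extremal, and choose the hyperbolic pair such that $g(z,\tau_p)\neq0$. By \eqref{e1} and \eqref{e3}, the maps $(\ad z)^2$ and $\ad z\,\ad\tau_p\,\ad z+g(z,\tau_p)\ad z$ have finite rank. Hence $z^2=0$, so that $zp$ is isotropic, and
$$g(z,\tau_p)z=-z\tau_pz=\tau_{zp}.$$

Finally, an isomorphism onto a second such algebra $\s(V',h')$ maps $\tau_p,\tau_q$ to elements $\lambda\tau_{p'},\mu\tau_{q'}$. After scaling $h'$ we have $\lambda=1$, and then $\mu\, n(h'(p',q'))=1$ by \eqref{gamma}. Replacing $q'$ by $q'h'(p',q')^{-1}$ makes $p',q'$ a hyperbolic pair and $\mu=1$. So we may identify the triple systems $U$ and $U'$. By \eqref{product}, the right multiplications by $h(v,u)$ and $h'(v,u)$ agree on $U$ modulo maps of finite rank. These values span $D$ and $D'$, respectively. Thus Lemma~\ref{rank} yields an isomorphism $D\cong D'$ under which $h=h'$ on $U$. By nondegeneracy the module structures agree as well.
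\end{proof}

\section{The finite dimensional case}\label{sec:fin}

Let $G$ be an adjoint absolutely simple group over $\F$. We use \cite{Bo} for standard facts on algebraic groups. Over the separable closure $\K$ the group $G$ splits. Fix a maximal torus $T$, a system of positive roots, and root vectors $e_\alpha$ satisfying the Chevalley relations. Since $G$ is adjoint, only the zero element of $\Lie(T)$ commutes with all $e_\alpha$.

We call $G$ \emph{special} if it has two root lengths and the ratio of their squares equals $\chara\F$. Let $\theta$ be the highest short root if $G$ is special, and the highest root otherwise. The submodules of $\Lie(G)$ are well known \cite{Hi,Ho}. We include proofs of the two facts needed.

\begin{lem}\label{minimal}
The $G$-module $\Lie(G)\otimes\K$ has a unique minimal nonzero submodule $\m_\K$. Its highest weight is $\theta$, and none of its weights is longer than $\theta$.
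\end{lem}

\begin{proof}
A nonzero submodule is an ideal and a sum of weight spaces. It is not contained in $\Lie(T)$, so it contains all root vectors of some length.

Suppose there are two lengths, with squared ratio $r$. If $\alpha$ is long, $\beta$ is short and $(\alpha,\beta)<0$, then $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$, and $\alpha+\beta$ is short. If $\alpha$ is short and $\alpha+\beta$ is a long root, then $[e_\alpha,e_\beta]=\pm re_{\alpha+\beta}$, and $\alpha+2\beta$ is not a root.

Hence every nonzero submodule contains $e_\theta$, and $e_\theta$ is fixed by all positive root groups. All weights of the submodule generated by $e_\theta$ are therefore $\leq\theta$. For special $G$ this excludes the highest root, and so all long roots.
\end{proof}

By uniqueness $\m_\K$ is Galois stable. So $\m_\K=\m(G)\otimes\K$ for an ideal $\m(G)$ of $\Lie(G)$.

\begin{lem}\label{msimple}
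If $\chara\F=2$ and $G$ has type $B_n$ $(n\geq1)$, then $\m_\K$ is abelian. Otherwise $\m_\K$ is simple, $e_\theta$ is extremal in it, and the root group of $\theta$ acts by the maps $\exp(e_\theta,\lambda)$.
\end{lem}

\begin{proof}
In the first case $\langle\beta,\mu^\vee\rangle$ is even for all roots $\beta$ and all nonzero weights $\mu$ of $\m_\K$. So $[e_\mu,e_{-\mu}]=0$. No nonzero weight of $\m_\K$ is a sum of two nonzero weights, so the root vectors in $\m_\K$ commute. The submodule $[\m_\K,\m_\K]$ lies in their span, and is either $0$ or $\m_\K$. Either way $\m_\K$ is abelian.

In the other cases some $\langle\beta,\theta^\vee\rangle$ is nonzero in $\F$. If $\chara\F\neq2$ take $\beta=\theta$, and otherwise use that $\theta$ lies in a subsystem of type $A_2$. So $[e_\theta,e_{-\theta}]\neq0$, and $\m_\K$ is perfect. A finite dimensional perfect Lie algebra has only finitely many maximal ideals. The connected group $G$ stabilizes each of them, so $\m_\K$ is simple.

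The root group of $\theta$ acts as $\sum_j\lambda^j\delta_j$, where $\delta_j$ raises weights by $j\theta$ and $\delta_1=\ad e_\theta$. All weights $\mu$ satisfy $|\langle\mu,\theta^\vee\rangle|\leq2$, with equality only for $\mu=\pm\theta$. Hence $\delta_j=0$ for $j>2$, and $\delta_2$ has image in $\K e_\theta$. So $e_\theta$ is extremal. Its conjugates span $\m_\K$, so it is pure by Proposition~\ref{basic}. The last claim now follows from the uniqueness of $g_{e_\theta}$.
\end{proof}

\begin{prop}\label{exist}
If $G$ is as in Theorem~\ref{main}{\rm (II)}, then $\m(G)$ is simple and spanned by extremal elements.
\end{prop}

\begin{proof}
Simplicity follows from Lemma~\ref{msimple}. A parabolic $\F$-subgroup of type $\theta$ fixes a unique line of $\m_\K$. This line is conjugate to $\K e_\theta$ and Galois stable, so it is spanned by some $x\in\m(G)$. Composing $g_x$ with an $\F$-linear projection $\K\to\F$ shows that $x$ is extremal in $\m(G)$.

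It remains to see that $G(\F)$ is irreducible on $\m_\K$. If $\F$ is infinite, then $G(\F)$ is dense in $G$ \cite[18.3]{Bo}. If $\F$ is finite, Steinberg's restriction theorem \cite{St} says that an irreducible module stays irreducible for the $\F$-points of the simply connected cover, provided the coefficients of its highest weight on the fundamental weights are less than $|\F|$. The coefficients of $\theta$ are at most $1$, except for a coefficient $2$ in type $C_n$ $(n\geq1)$ with $\chara\F\neq2$. So the theorem applies.
\end{proof}

\begin{thm}\label{finite}
Let $\g$ be finite dimensional, simple and generated by extremal elements. Up to isomorphism there is a unique $G$ as in Theorem~\ref{main}{\rm (II)} such that $\g\cong\m(G)$ and $G(\K)$ is transitive on the extremal points of $\g\otimes\K$.
\end{thm}

\begin{proof}
Let $G\subseteq\mathrm{GL}(\g)$ be generated by the one-parameter groups $\exp(x,\cdot)$, where $x$ runs through the extremal elements of $\g\otimes\K$. This is a smooth connected group defined over $\K$ \cite[2.2]{Bo}. It is Galois stable, hence defined over $\F$.

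Over an algebraic closure of $\F$, every $G$-stable subspace is stable under all $\ad x$, so it is an ideal. By Proposition~\ref{basic}(b) the faithful $G$-module $\g$ is thus absolutely irreducible. Hence $G$ is reductive. Being generated by unipotent subgroups, it is semisimple.

Differentiating $\exp(x,\cdot)$ shows that $\ad$ embeds $\g$ into $\Lie(G)$, both as a Lie algebra and as a $G$-module. So the nonzero weights of $\g$ are roots. They generate the character group of a maximal torus, because $G$ is a closed subgroup of $\mathrm{GL}(\g)$. Therefore $G$ is adjoint, and over $\K$ it is a direct product of simple groups $G_i$. The irreducible module $\g\otimes\K$ embeds in one summand $\Lie(G_i)$, on which the other factors act trivially. By faithfulness there is just one factor. Thus $\g\cong\m(G)$, and Lemma~\ref{msimple} excludes type $B_n$ in characteristic $2$.

By Proposition~\ref{basic}(a), $G(\K)$ is transitive on the extremal points of $\g\otimes\K$, and $\K e_\theta$ is one of them. So the stabilizer of an extremal point of $\g$ is a parabolic $\K$-subgroup of type $\theta$. It is Galois stable, hence defined over $\F$.

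Suppose $G'$ also has the stated properties. It is generated by the conjugates of its root group of $\theta$, so by Lemma~\ref{msimple} and transitivity its image in $\mathrm{GL}(\g)$ is $G$. The kernel of the differential of $G'\to G$ is a submodule not containing $\m(G')$, so it is zero. Hence the kernel of $G'\to G$ is \'etale, and therefore central. As $G'$ is adjoint, $G'\cong G$.
\end{proof}

\section{The classical types}\label{sec:class}

Let $\g$ and $G$ be as in Theorem~\ref{finite}. In this section $G$ has type $A_n$ $(n\geq2)$, $B_n$ $(n\geq3)$, $C_n$ $(n\geq1)$ or $D_n$ $(n\geq5)$. This is always the case if $\dim\g>248$.

\begin{lem}\label{lift}
There are a skew-hermitian space $(V,h)$ over a split associative composition algebra $D$ over $\K$ and a surjective homomorphism $\pi\colon\s(V,h)\to\g\otimes\K$ such that:
\begin{enumerate}[\rm (a)]
\item every nonzero element of $\ker\pi$ is multiplication by a central unit of $D$;
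\item every extremal element of $\g\otimes\K$ is the image of a unique map of the form $\tau_v$ with $v$ isotropic;
\item extremal elements $x,y$ with $g(x,y)=1$ are the images of $\tau_p,\tau_q$ for a hyperbolic pair $p,q$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\K$ there is a central isogeny $\widetilde G\to G$, where $\widetilde G$ is $\mathrm{SL}(W)$, $\mathrm{Sp}(W)$ or $\mathrm{SO}(W)$. Its differential $\pi$ is bijective on root spaces, and $\ker\pi$ consists of scalars on $W$. Take $(V,h)$ from Example~\ref{split}(ii) in type $A$, and from (i) in type $C$ with $\chara\F\neq2$. In the other cases take it from (iii), with $f$ the bilinear form preserved by $\widetilde G$.

In each case the root vector of $\theta$ in $\Lie(\widetilde G)$ acts on $V$ as some $\tau_v$ with $v$ isotropic, and its conjugates span $\s(V,h)$. Indeed, both spaces equal $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$, except in case (iii) with $\chara\F=2$. There both equal the kernel of the map $\bigwedge^2W\to\K$ given by $f$. So $\pi$ maps $\s(V,h)$ onto $\m_\K$, and (a) holds.

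By transitivity every extremal element is the image of some $\lambda\tau_v$. The norm of $D$ is surjective, so the scalar can be absorbed into $v$. Two nilpotent maps that differ by a scalar are equal. This proves (b).

By (a), $\gamma_v$ vanishes on $\ker\pi$, so it induces $g_{\pi(\tau_v)}$. If $\tau_p,\tau_q$ lift $x,y$, then \eqref{gamma} gives $n(h(p,q))=1$. Replacing $q$ by $qh(p,q)^{-1}$ does not change $\tau_q$, and (c) follows.
\end{proof}

\begin{prop}\label{classical}
The algebra $\g$ is isomorphic to $\s(V_0,h_0)$ modulo its center, for an $\F$-form $(D_0,V_0,h_0)$ of $(D,V,h)$ containing a hyperbolic pair.
\end{prop}

\begin{proof}
Let $A=\End_D(V)$, with adjoint involution $*$. For the types under consideration, the automorphism group of the split group $G_\K$ acts on $(A,*)$, compatibly with its action on $\Lie(\widetilde G)\subseteq A$, see \cite[\S26]{KMRT}. Twisting by the cocycle that defines $G$ gives a continuous semilinear action of $\mathrm{Gal}(\K/\F)$ on $(A,*)$ for which $\pi$ is equivariant.

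Take extremal $x,y\in\g$ with $g(x,y)=1$. Their lifts $\tau_p,\tau_q$ are their only nilpotent preimages, so they are Galois fixed. We have $V=Ap$, and $ap=0$ if and only if $a\tau_p=0$. So $\sigma(ap)=\sigma(a)p$ defines a Galois action on $V$. It induces one on $D$, which is the centralizer of $A$. The identity $\tau_pa^*bp=p\,h(ap,bp)$ for $a,b\in A$ shows that $h$ is equivariant.

The fixed points give an $\F$-form $(D_0,V_0,h_0)$ containing $p$ and $q=-\tau_qp$, and $\pi$ maps $\s(V_0,h_0)$ into $\g$ with central kernel. By Lemma~\ref{model}, the $\K$-span of $\s(V_0,h_0)$ contains all components of $\s(V,h)$ of nonzero degree. The subalgebra they generate is an ideal, so it maps onto the simple algebra $\g\otimes\K$. Hence $\s(V_0,h_0)$ maps onto $\g$.
\end{proof}

\section{The infinite dimensional case}\label{sec:inf}

Let $\g$ be infinite dimensional, simple and generated by extremal elements. Let $M$ be the triple system of $(\g,x,y)$, which is infinite dimensional by Lemma~\ref{triple}. Our goal is to show that $M$ has the form \eqref{product}.

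As no module structure on $M$ is available yet, we first look for the form alone. For a bilinear map $h$ from $M\times M$ to an algebra with involution, consider the conditions
\begin{enumerate}[\rm (H1)]
\item $h(b,a)=-\overline{h(a,b)}$ and $t(h(a,b))=\omega(a,b)$, and $h(a,a)$ is a scalar if the characteristic is $2$;
\item $h(e,\{a,b,c\})=h(e,a)h(b,c)+h(e,b)h(a,c)+h(e,c)h(b,a)$.
\end{enumerate}

\begin{lem}\label{local}
Let $M_0\subseteq M$ be a finite dimensional subspace. There is a bilinear map $h\colon M_0\times M_0\to\Mat_2(\overline\F)$ that satisfies {\rm (H1)}, and satisfies {\rm (H2)} whenever $a,b,c,e$ and $\{a,b,c\}$ lie in $M_0$.
\end{lem}

\begin{proof}
By Proposition~\ref{basic}(b) we may assume $\F=\overline\F$. Let $\n_0$ be a subalgebra containing $x$, $y$ and $M_0$ that is generated by finitely many extremal elements. It has a finite basis $x_1=x,\ x_2=y,\ \dots,\ x_m$ of extremal elements of $\g$.

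Choose a subspace $Z\supseteq\n_0$ of finite dimension greater than $\max(248,16m^2)$. By Proposition~\ref{basic}(a) there is a finite connected set $S\subseteq E$ whose span contains $Z$ and for which $Z\cap S^\perp=0$. Let $\n$ be the finite dimensional subalgebra generated by $S$, and let $\bar\n=\n/(\n\cap\n^\perp)$. Then $Z$ embeds into $\bar\n$, so $\bar\n$ is not abelian. It is spanned by a connected set of elements that are extremal with respect to the nondegenerate form induced by $g$. So $\bar\n$ is simple by Lemma~\ref{crit}. By Propositions \ref{form} and \ref{basic} the induced form is its extremal form.

As $\dim\bar\n>248$, Lemma~\ref{lift} gives a surjection $\pi\colon\s(V,h)\to\bar\n$. Here $\dim V>4m$, because $\dim\bar\n>16m^2$. Lift each $x_i$ to $\tau_{v_i}$, where $v_1=p$ and $v_2=q$ form a hyperbolic pair, and extend linearly to $\rho\colon\n_0\to\s(V,h)$. For $z,z'\in\n_0$ the map
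$$[\rho(z),\rho(z')]-\rho([z,z'])$$
lies in $\ker\pi$. Its image is contained in $\sum v_iD$, which has dimension at most $4m$. So it is not invertible, and by Lemma~\ref{lift}(a) it is zero.

Thus $\rho$ is a homomorphism. By \eqref{M} and Lemma~\ref{model} it induces a linear map $M\cap\n_0\to U$ preserving $\omega$ and the triple product. Pull back $h$ along this map, and embed $D$ into $\Mat_2(\F)$ as the scalar matrices, the diagonal matrices or the full algebra. Then (H1) and (H2) follow from \eqref{product}.
\end{proof}

The passage from local to global is a compactness argument, in the spirit of the use of ultraproducts for finitary groups in \cite{Ha}.

\begin{lem}\label{global}
There are a field $\Omega\supseteq\F$ and an $\Omega$-bilinear map $h$ on $M\otimes\Omega$, with values in $\Mat_2(\Omega)$, that satisfies {\rm (H1)} and {\rm (H2)}.
\end{lem}

\begin{proof}
Fix a basis $(a_i)$ of $M$, and regard the entries of the matrices $h(a_i,a_j)$ as indeterminates. For basis vectors, (H1) and (H2) are polynomial equations over $\F$. By Lemma~\ref{local} any finitely many of them have a common solution, so together they generate a proper ideal. Let $\Omega$ be the quotient of the polynomial ring by a maximal ideal containing it.

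The conditions extend to $M\otimes\Omega$ by multilinearity. For the last part of (H1), note that in characteristic $2$ the sum $h(a,b)+h(b,a)=\omega(a,b)$ is a scalar.
\end{proof}

The next lemma produces the module structure. We will use it twice, over $\Omega$ and over $\F$.

\begin{lem}\label{module}
Let $N$ be an infinite dimensional vector space over a field $k$, with a nondegenerate alternating form $\omega$ and a trilinear product. Let $D$ be a finite dimensional unital associative $k$-algebra with an involution such that $t(d)=d+\bar d\in k$ for all $d$. Suppose that $h\colon N\times N\to D$ is bilinear and satisfies {\rm (H1)} and {\rm (H2)}, and that its values generate $D$.

Then $N$ has a right $D$-module structure for which $h$ is sesquilinear and \eqref{product} holds. Moreover, the form $t(dd')$ on $D$ is nondegenerate.
\end{lem}

\begin{proof}
As $\omega$ is nondegenerate, $c\mapsto h(\cdot,c)$ embeds $N$ into the right $D$-module $\mathrm{Hom}_k(N,D)$. In this module (H2) reads
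\begin{equation}\label{inside}
\{a,b,c\}=ah(b,c)+bh(a,c)+ch(b,a).
\end{equation}
We show that $N$ is a submodule.

The elements $d\in D$ for which $(Nd+N)/N$ has finite dimension form a subalgebra. It contains $h(b,a)$, because $Nh(b,a)\subseteq N+aD+bD$ by \eqref{inside}. So it equals $D$. Hence the submodule $N'=\{c\in N\mid cD\subseteq N\}$ has finite codimension in $N$, and $\omega$ does not vanish on $N'$.

The span of $h(N',N')$ is a right ideal of $D$. It contains the scalars $h(b,c)-h(c,b)=\omega(b,c)$ for $b,c\in N'$, so it equals $D$. For $a\in N$ and $b,c\in N'$, \eqref{inside} gives $ah(b,c)\in N$. Thus $ND\subseteq N$.

By construction $h(a,cd)=h(a,c)d$, and (H1) makes $h$ sesquilinear. If $t(Dd)=0$, then $\omega(N,Nd)=0$, so $Nd=0$. Then $h(N,N)d=0$, and therefore $d=0$.
\end{proof}

\begin{thm}\label{infinite}
The algebra $\g$ is isomorphic to an algebra $\s(V,h)$ as in Theorem~\ref{main}{\rm (I)}.
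\end{thm}

\begin{proof}
Take $\Omega$ and $h$ from Lemma~\ref{global}. Let $D$ be the $\F$-subalgebra and $D'$ the $\Omega$-subalgebra of $\Mat_2(\Omega)$ generated by $1$ and $h(M,M)$. Since $\bar d=t(d)-d$, the algebra $D'$ is stable under the involution. By Lemma~\ref{module} over $\Omega$, it is a composition subalgebra of $\Mat_2(\Omega)$, and $M\otimes\Omega$ is a skew-hermitian space over $D'$ satisfying \eqref{product}.

We claim that the natural surjection $D\otimes_\F\Omega\to D'$ is injective. For every $d\in D$ there is a map $R_d\in\End_\F(M)$ whose extension to $M\otimes\Omega$ differs from right multiplication by $d$ by a map of finite rank over $\Omega$. Indeed, for $d=h(b,a)$ we can take $R_d=\{a,b,\cdot\}$ by \eqref{product}, and the property passes to products and $\F$-linear combinations.

Suppose that $\sum\lambda_id_i=0$, where $d_i\in D$ and the $\lambda_i\in\Omega$ are linearly independent over $\F$. Then $\sum\lambda_iR_{d_i}$ has finite rank, so its image lies in $Z\otimes\Omega$ for a finite dimensional subspace $Z$ of $M$. By independence $R_{d_i}(M)\subseteq Z$ for each $i$. So $d_i$ acts on $M\otimes\Omega$ with finite rank, and $d_i=0$ by Lemma~\ref{rank}. This proves the claim.

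Thus $D$ is an $\F$-form of $D'$. It is therefore an associative composition algebra over $\F$, whose standard involution is the restriction of that of $D'$. Now Lemma~\ref{module} over $\F$ makes $M$ a skew-hermitian space over $D$ satisfying \eqref{product}.

Let $V$ be the orthogonal sum of $M$ and a free module $pD\oplus qD$ on a hyperbolic pair. By Proposition~\ref{ssimple} the algebra $\s(V,h)$ is simple, and by Lemma~\ref{model} its triple system with respect to $\tau_p,\tau_q$ is $M$. Lemma~\ref{triple} gives $\g\cong\s(V,h)$.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{main}]
The algebras in (I) and (II) are simple and generated by extremal elements by Propositions \ref{ssimple} and \ref{exist}. The converse is given by Theorems \ref{finite} and \ref{infinite}. The remaining statements are contained in Proposition~\ref{ssimple}, Theorem~\ref{finite} and Proposition~\ref{classical}.
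\end{proof}

\begin{proof}[Proof of Corollary \ref{corsymp}]
The extremal elements of $\mathfrak{fsp}(V,f)$ are its elements of rank $1$, and so (i) implies (ii) and (iii), see \cite{CF}.

For extremal $x,y,z$ put $\kappa=g(x,y)$, $A=g(z,x)$, $B=g(z,y)$ and $C=g(z,[x,y])$, and let
$$\Delta(x,y,z)=C^2-4\kappa AB.$$
By \eqref{central}, commuting extremal elements are orthogonal. In particular $\Delta=0$ if $[x,y]=0$.

Suppose that an extremal element $u=\alpha x+\beta y+\gamma[x,y]$ commutes with $z$. Then $g(z,\cdot)$ vanishes on $u$, $[x,u]$ and $[u,y]$, that is,
$$\alpha A+\beta B+\gamma C=\beta C+2\gamma\kappa A=\alpha C+2\gamma\kappa B=0.$$
If $C\neq0$, then $\gamma\ne0$, and eliminating $\alpha$ and $\beta$ gives $\Delta=0$. If $C=0$ and $\Delta\neq0$, then $\gamma=0$ and $\alpha\beta\neq0$, which contradicts $0=g(u,u)=2\alpha\beta\kappa$. So (ii) implies that $\Delta$ vanishes on all extremal triples.

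The same follows from (iii). If $x,y$ are orthogonal extremal elements that do not commute, then $x$ and $[x,y]$ span an extremal line \cite{CI06}. So under (iii), orthogonal extremal elements of $\g\otimes\F'$ commute, and we may assume $\kappa\neq0$. The nonzero elements $u=\lambda^2\kappa x+\lambda\mu[x,y]+\mu^2y$ are extremal, and $g(z,u)$ is a quadratic form in $\lambda,\mu$ with discriminant $\Delta$. If $\Delta\neq0$, this form has a nontrivial zero over a separable extension of degree at most $2$. The corresponding $u$ commutes with $z$, and the previous paragraph gives $\Delta=0$, a contradiction.

It remains to deduce (i) from the vanishing of $\Delta$. In characteristic $2$ we would get $g(z,[x,y])=0$ for all $x,y,z\in E$, and $\g$ would be abelian. So $\chara\F\neq2$.

Suppose that $\g$ is finite dimensional and that the group $G$ of Theorem~\ref{finite} is not of type $A$ or $C$. Then exactly one simple root $\alpha$ is not orthogonal to $\theta$. The roots $\alpha$ and $\theta-\alpha$ have the same length as $\theta$, and $[e_\alpha,e_{\theta-\alpha}]$ is a nonzero multiple of $e_\theta$. Hence $\Delta(e_\alpha,e_{\theta-\alpha},e_{-\theta})\neq0$ in $\g\otimes\K$. If $\F$ is finite, then $G$ is quasi-split and these three root vectors can be chosen in $\g$. If $\F$ is infinite, then the density of $G(\F)$ and the transitivity of $G(\K)$ force $\Delta$ to vanish on all extremal triples of $\g\otimes\K$. Both cases are contradictory.

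By Proposition~\ref{classical} and Theorem~\ref{infinite}, $\g$ is therefore some $\s(V,h)$ modulo its center, where $D=\F$, or $\dim D=2$ and $U\neq0$, or $U$ is infinite dimensional. Suppose $D\neq\F$. Then $h(u,u)\ne0$ for some $u\in U$, since otherwise all values of $h$ on $U$ would lie in $\F$. We can even take $h(u,u)$ invertible. This is automatic unless $D\cong\Mat_2(\F)$, and in that case we choose a nondegenerate plane in Example~\ref{split}(iii).

Let $v=p\alpha+q+u$ be isotropic. By \eqref{gamma} we have $g(\tau_v,\tau_{p\lambda+q\mu})=n(\lambda-\mu\alpha)$ for $\lambda,\mu\in\F$. Hence
$$\Delta(\tau_p,\tau_q,\tau_v)=t(\alpha)^2-4n(\alpha)=(\alpha-\bar\alpha)^2=h(u,u)^2\neq0.$$
This contradiction shows that $D=\F$, and so $\g\cong\mathfrak{fsp}(V,h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corrad}]
By Lemmas \ref{crit} and \ref{comp}, $\g/\rad(g)$ is a direct sum of ideals that are spanned by extremal elements and are simple or abelian. Theorem~\ref{main} applies to the simple ones. By \eqref{e1} there are no abelian ones if $\chara\F\neq2$.
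\end{proof}

\end{document}
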